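\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{Exact tails and true multifractality in a market with hierarchical information flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We solve Schulze's model of a price diffusing in a hierarchical comb of barriers. The tail exponent of the price moves is $1+T\ln2$ above the temperature $T=1/\ln2$ and $T\ln2$ below it, and the observed multifractality has the form of a crossover. We prove that, if passing a barrier also switches the trading speed, the same comb gives an inverse cubic law together with strictly concave moment exponents.

\bigskip
\bigskip

Two regularities are expected of a stock market model. The probability of a return larger than $u$ should fall off as $u^{-3}$ \cite{gopi,lux}, and the $q$-th moment of the return should grow with the time lag with an exponent $z(q)$ that is nonlinear in $q$ \cite{muzy}. Schulze \cite{schulze} saw approximate versions of both in simulations of a walk on a comb of barriers. Here we derive the tails and moments of that model, and extend it so that both properties can be proved.

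In cascade models \cite{muzy,mmar} the function $z(q)$ is strictly concave, but it also fixes the tail exponent, and the cubic law is explained as a finite-sample effect \cite{mbk}. The models of \cite{acdp,dpp} have proven multiscaling with piecewise linear $z(q)$. Both properties can be imposed by running a heavy-tailed L\'evy process on an independent multifractal clock (compare \cite{bs}). All these constructions need a random volatility or clock besides the price. In our model the log price is by itself a Markov chain and a martingale, and separate parameters set the tail exponent and the curvature of $z(q)$. We know of no earlier proof of both properties for such a model. The work closest to our tail mechanism is that of Kutner and Maass \cite{km}. They found, by nonrigorous methods, that a frozen random field of jump lengths produces jumps with a thinner tail than the field itself.

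We measure the log price $x\in\Z$ in units of the cell width and repeat the comb with period $2^n$. Each site carries a \emph{tooth}, whose \emph{level} $v(x)$ is the largest $k\le n$ such that $2^k$ divides $x$. In a trade at $x$, a height $b$ is drawn uniformly from $(v(x),v(x)+1)$. With probability $e^{-b/T}/w(x)$ the price then \emph{moves} by $\pm2e^{b/T}$, both signs being equally likely. The length is rounded at random, without bias, to a neighbouring integer.

Schulze's model is the case $w\equiv1$, which he ran with $n=20$ and $T=2.2$. The periodic boundary, the rounding and the redrawing of $b$ at each trade are our choices for details that \cite{schulze} leaves open. We put
$$a=T\ln2,\qquad s_k=2\cdot2^{k/a},\qquad d_k=s_{k+1}+1 .$$
A move from level $k$ has unrounded length in $(s_k,s_{k+1})$ and rounded length less than $d_k$.

In the extended model, passing a tooth of level $k<m$ flips a switch $g_k$, and each switch that is on slows the market by a factor $e^\beta$:
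$$g_k(x)=\lfloor2^{-k-1}x+\tfrac12\rfloor\bmod2,\qquad w(x)=\exp\Big(\beta\sum_{k=0}^{m-1}g_k(x)\Big).$$
Here $0\le m<n$ and $\beta\ge0$, and $m=0$ gives back the original model. The product of binary multipliers is borrowed from Calvet and Fisher \cite{cf}, whose switches are flipped by external random clocks. We write
$$p=\frac{e^\beta}{1+e^\beta},\quad W=\Big(\frac{1+e^\beta}2\Big)^m,\quad L=2^m,\quad\tau_0=e^{\beta m},\quad\tau_*=WL^2 .$$
Thus $1\le w\le\tau_0$, and $W$ is the mean of $w$.

A \emph{block} is a set $I=\{j2^i,\dots,(j+1)2^i-1\}$. Let $w(I)=\sum_{x\in I}w(x)$ and $\Theta(I)=|I|\,w(I)$. The switch $g_k$ is the sum modulo 2 of the binary digits $k$ and $k+1$ of $x$ (the Gray code). So on $I$ the switches with $k\ge i$ are constant, and the others take all their values equally often. This has two consequences.
\begin{itemize}
\item The halves of $I$ carry the fractions $p$ and $1-p$ of $w(I)$ if $|I|\le L$, while $w(I)=W|I|$ if $|I|\ge L$.
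\item Adjacent blocks of equal length have weights within a factor $e^\beta$ of each other.
\end{itemize}

Let $X_t$ be the log price after $t$ trades and $r_\tau=X_\tau-X_0$. A ``day'' in \cite{schulze} is $\tau=100$. From any site one move can reach an odd site, and from an odd site the moves $\pm2$ and $\pm3$ are possible. Hence $X_t$ modulo $2^n$ is irreducible, and time averages converge to stationary ones from any starting point.

We write $P$ and $\av\cdot$ for the stationary state, $P_x$ and $E_x$ for the start at $x$, and $\sigma^2=\av{r_1^2}$. Since $X_t$ is a martingale, $\av{r_\tau^2}=\tau\sigma^2$. Positive constants $c,C$ may depend on $T,\beta,q$ and on auxiliary parameters, but never on $m,n,\tau,u$. The notation $f\asymp g$ means $cg\le f\le Cg$.

We begin with the fat tails.

\head{Theorem 1.} \textit{(i) Let $T>1/\ln2$, and put
$$\alpha=1+T\ln2,\qquad\Psi(u)=\frac T2\int_u^\infty2^{-\lfloor T\ln(s/2)\rfloor}\,\frac{ds}{s^2},$$
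so that $u^\alpha\Psi(u)$ is a positive periodic function of $\ln u$. Then $\sigma^2\asymp1/W$, and for each $\varepsilon\in(0,2)$
\begin{equation}\label{tail}
P(|r_\tau|>u)=(1+o(1))\,\tau\sigma^2\,\Psi(u)
\end{equation}
as $u\to\infty$ and $u/s_n\to0$, uniformly in all $m,n,\tau$ with $\tau+W\le u^{2-\varepsilon}$.}

\textit{(ii) Let $T<1/\ln2$. Then $P(|r_1|>u\mid r_1\ne0)\asymp u^{-T\ln2}$ for $1\le u\le s_n/2$.}
\medskip

At $T=2.2$ the histogram of returns therefore has exponent $-(1+\alpha)\approx-3.52$, where \cite{schulze} estimated roughly $-4$. The cubic law holds precisely at $T=2/\ln2\approx2.885$, whatever $\beta$ and $m$ are. The exponent jumps from 1 to 2 across $T=1/\ln2$, which the guess of uniformly occupied sites would miss.

The walk has no detailed balance, so we control its stationary state by a sum rule, a stationary form of Tanaka's formula. Let $\mu$ be the stationary law, extended periodically to $\Z$ and normalized to mean 1 per site.

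\head{Lemma 1.} \textit{For all $y\in\Z$ and $\tau\ge1$,
\begin{equation}\label{sum}
\sum_x\mu(x)\big[E_x|X_\tau-y|-|x-y|\big]=\tau\sigma^2 ,
\end{equation}
and every term is nonnegative.}

\pf{Proof.} For $\tau=1$ the bracket equals $E_x(|r_1|-|x-y|)_+$ by symmetry, so the sum is finite. Call it $U(y)$. The second difference of $|x-y|$ in $y$ is 2 at $y=x$ and 0 elsewhere. The second difference of $U$ is therefore $2\sum_x\mu(x)P_x(X_1=y)-2\mu(y)=0$. Being periodic, $U$ is constant. Since $\sum_y(s-|x-y|)_+=s^2$ for integers $s\ge0$, averaging over a period gives $U=\sigma^2$. For general $\tau$, telescope the bracket over the trades and use the invariance of $\mu$. \done

The mean length of a trade is $E_x|r_1|=2/w(x)$. So the bracket for $\tau=1$ has the form $2\kappa(x,y)/w(x)$, with $0\le\kappa\le1$ and $\kappa(y,y)=1$. It vanishes unless $|x-y|\le d_{v(x)}$, in which case we say that $x$ \emph{covers} $y$. Setting $\rho(x)=2\mu(x)/(\sigma^2w(x))$, we get
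\begin{equation}\label{rho}
\sum_x\rho(x)\kappa(x,y)=1,\qquad\text{and hence}\quad\rho(y)\le1 .
\end{equation}
For lower bounds we need to know that high teeth cover few sites.

\head{Lemma 2.} \textit{Let $0<\theta\le1$, and take a positive weight on $\Z$ such that no half of a block carries more than the fraction $2^{-\theta}$ of that block. In a block of length $2^i$, the sites within distance $d\ge1$ of $2^k\Z$ carry at most the fraction $8\,(d\,2^{-\min(i,k)})^\theta$.}

\pf{Proof.} Let $j=\min(i,k)$. We may assume $4d\le2^j$, as the bound is trivial otherwise. Cut the block into blocks of length $2^j$. In each of them the sites in question lie in two end blocks of length at most $4d$. Each end block carries at most the fraction $(4d\,2^{-j})^\theta$. \done

Assume $a>1$, except in the proof of part (ii). Then $d_k2^{-k}$ decays geometrically. Lemma 2 applies to $w$ with $\theta=-\log_2p$. Fix $K$ and $c_0\in(0,1)$ such that
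$$d_k<2^k\ \text{ for }k>K,\qquad\sum_{k>K}8(d_k2^{-k})^\theta\le\tfrac14,\qquad8c_0^\theta\le\tfrac14 .$$
From now on $\ell$ denotes a power of two. A tooth $x$ is \emph{$\ell$-tall} if $d_{v(x)}>c_0\ell$, and a move from it is \emph{$\ell$-long}. Such moves have length at least $c\ell$, and all other moves have length at most $\ell$.

Let $G$ be the set of sites covered by no tooth of level above $K$. Define $G_\ell\supset G$ in the same way, but ignoring the $\ell$-tall teeth. Then
\begin{equation}\label{half}
w(I\cap G_\ell)\ge\tfrac12w(I)\qquad\text{for every block $I$ of length $\ell$.}
\end{equation}
Indeed, by Lemma 2 the levels $K<k\le\log_2\ell$ cover at most a quarter of the weight. The higher teeth that are not tall lie in $\ell\Z$ and reach no farther than $c_0\ell$, so together they cover at most another quarter.

For $y\in G$, only sites within $d_K$ of $y$ contribute to (\ref{rho}), and for them $w(x)\asymp w(y)$. Multiply (\ref{rho}) by $w(y)$ and sum over $y\in I\cap G$. With $I^+$ the set of sites within $d_K$ of $I$, this gives
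\begin{equation}\label{mulow}
\mu(I^+)\ge c\,\sigma^2w(I\cap G).
\end{equation}
Now $G_\ell=G$ for large $\ell$, so letting $|I|\to\infty$ gives $\sigma^2W\le C$. Averaging $\mu\le\sigma^2w/2$ gives $\sigma^2W\ge2$. Thus $\sigma^2\asymp1/W$.

The next lemma shows that crossing a block $I$ by short moves takes a time of at least about $\Theta(I)$. This time scale, length times mass, is familiar from diffusions with a self-similar speed measure \cite{fujita}.

\head{Lemma 3.} \textit{Let $x$ lie in a block $I$ of length $\ell$, and let $M\ge1$ be an integer. The $P_x$-probability of reaching distance $4M\ell$ from $x$ within $\tau$ trades, with no $\ell$-long move on the way, is at most $C_M(\tau/\Theta(I))^M$.}

\pf{Proof.} Make the $\ell$-tall teeth absorbing, and put
$$f(y)=\sum_{j\in G_\ell,\ j\ge x}w(j)(y-j)_++\sum_{j\in G_\ell,\ j<x}w(j)(j-y)_+ .$$
Then $f\ge0$ and $f(x)=0$. At a non-absorbing site $y$, the mean increase of $f$ in one trade is $\sum_{j\in G_\ell}\kappa(y,j)w(j)/w(y)$. This is zero if $v(y)>K$ and at most $C$ otherwise.

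If $|y-x|\ge3\ell$, a block adjacent to $I$ lies between $x$ and $y$, at distance at least $\ell$ from $y$. So $f(y)\ge c\,\Theta(I)$ by (\ref{half}). By optional stopping, distance $3\ell$ is reached within $\tau$ trades with probability at most $C\tau/\Theta(I)$.

Such a stage ends less than $4\ell$ from its start. Reaching $4M\ell$ thus requires $M$ successive stages, each starting within $4M$ blocks of $I$, where $\Theta$ is at least $e^{-4M\beta}\Theta(I)$. The strong Markov property completes the proof. \done

\pf{Proof of Theorem 1(i).} First let $\tau=1$. Let $R_k$ be $2^{-n}$ times the sum of $\rho$ over the sites of level $k$ in one period. A trade at such a site makes a move of unrounded length in $ds$ with probability $2Ts^{-2}ds/w(x)$. So the unrounded length has the stationary density
\begin{equation}\label{dens}
T\sigma^2R_k\,s^{-2},\qquad s_k<s<s_{k+1},\quad0\le k\le n .
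\end{equation}
By (\ref{rho}), $R_k\le2^{-k-1}$ for $k<n$ and $R_n\le2^{-n}$. In particular $P(|r_1|>u)\le C\sigma^2u^{-\alpha}$ for all $u>0$. We claim that
\begin{equation}\label{Rk}
R_k=(1-o(1))\,2^{-k-1}\qquad\text{as $k\to\infty$, uniformly in $m$ and $n>k$.}
\end{equation}

Let $y$ have level $k>K$. Another tooth of level $j\in(K,k]$ is at distance at least $2^j>d_j$ and does not cover $y$. A tooth of level $j>k$ covers at most $2d_j2^{-k}$ sites of level $k$. The sites of level $k$ covered in this way have density at most $2^{1-k}\sum_{j>k}d_j2^{-j}=o(2^{-k})$.

For every remaining $y$, the sum (\ref{rho}) contains only $\rho(y)$ and terms with $v(x)\le K$ and $|x-y|\le d_K$. From such an $x$, the chain of moves reaches $y$ in a bounded number of steps with probability at least $c$: it goes to an odd site, then by steps $\pm2$ to $y-3$, and then to $y$. The flux $\mu(x)P_x(r_1\ne0)$ is invariant for the chain of moves, and it is proportional to $\rho(x)/s_{v(x)}$. Hence $\rho(x)\le C\rho(y)/s_k\le C/s_k$, and (\ref{rho}) gives $\rho(y)=1-O(1/s_k)$. This proves (\ref{Rk}).

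Now integrate (\ref{dens}). Rounding changes lengths by less than 1, and lengths above $s_n$ contribute $O(\sigma^2s_n^{-\alpha})$. This proves (\ref{tail}) for $\tau=1$.

For general $\tau$ we show that a large return comes from a single move. Put $B=\tau\sigma^2u^{-\alpha}$. Fix $\delta\in(0,\frac14)$ and $M$ with $(M-1)\varepsilon>\alpha$, and take the largest $\ell$ with $4M\ell\le\delta u$. We have $\Theta(I)\ge|I|^2$ and $\sigma^2\ge c/u^2$. So by Lemma 3, from any start, a displacement $\delta u$ within $\tau$ trades and without an $\ell$-long move has probability at most $C(\tau/u^2)^M=o(B)$. The number $N$ of $\ell$-long moves in the $\tau$ trades has mean $O(B)$.

Choose a power of two $\ell'\asymp u^{1-\varepsilon/4}$. The $\ell'$-tall teeth include the $\ell$-tall ones and are at least $c(\ell')^a$ apart. An $\ell$-long move from level $k$ has $s_k\ge c\ell$, has range $d_k$, and lands on any given site with probability at most $C/s_k$. It therefore lands within $4\ell'$ of an $\ell'$-tall tooth with probability at most
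$$C\,\frac{\ell'}{s_k}\Big(1+\frac{s_k}{(\ell')^a}\Big)=o(1).$$
If it lands elsewhere, Lemma 3 bounds the chance of reaching such a tooth within $\tau$ trades by $C\tau/(\ell')^2=o(1)$. So each $\ell$-long move is followed by another with probability $o(1)$, and $\av{N\,1_{N\ge2}}\le2\av{(N-1)_+}=o(B)$.

Outside an event of probability $o(B)$, then, either $N=0$ and $|r_\tau|<\delta u$, or $N=1$ and $r_\tau$ is within $2\delta u$ of the long move. Every move longer than $u/2$ is $\ell$-long. Therefore
$$\tau P\big(|r_1|>(1+2\delta)u\big)-o(B)\le P(|r_\tau|>u)\le\tau P\big(|r_1|>(1-2\delta)u\big)+o(B).$$
Since $\Psi((1\pm2\delta)u)=(1+O(\delta))\Psi(u)$, letting $\delta\to0$ proves (\ref{tail}). \done

The exponent $\alpha$ of single moves does not depend on redrawing the heights. Suppose they are drawn once, independently within a period, and take any stationary law. Equation (\ref{rho}) still holds, and moves from level $k$ have probability $\asymp\sigma^2R_k/s_k$. The path used for (\ref{Rk}) involves only sites of level at most $K$ within $2d_K+3$ of $y$. It has probability at least $c$ if their unrounded lengths stay a fixed small distance from the integers and are below 3 at odd sites. For large $k$ this happens independently for different $y$, with probability at least $c$. Hence $R_k\asymp2^{-k}$, except with probability $C\exp(-c2^{n-k})$.

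\pf{Proof of Theorem 1(ii).} Now $a<1$. Consider the chain of moves, and let $F_k$ be the stationary share of moves that start in $2^k\Z$. For $k<n$, let $h(x)$ be the probability that the first visit to $2^k\Z$ from $x$, time zero included, falls in $2^{k+1}\Z$. Outside $2^k\Z$ the comb has period $2^k$, so $h(x+2^k)=1-h(x)$.

The signed unrounded move from a level $j\ge k$ has a density of total variation at most $C/s_j$. A shift by $2^k$ thus changes the probability of any event by at most $C2^k/s_k$. The same holds after rounding, which commutes with integer shifts. So the mean of $h$ at the landing point is $\frac12+O(2^k/s_k)$, for every start in $2^k\Z$. Applying this to the chain watched only on $2^k\Z$ gives
$$F_{k+1}/F_k=\tfrac12+O\big(2^{-k(1/a-1)}\big).$$
The errors are summable.

For bounded $k$ we also have $F_k\ge c$. Indeed, every move lands on an odd site with probability at least $c$ (for high levels, use a shift by 1). Boundedly many steps $\pm2,\pm3$ then lead to $2^k\Z$. Hence $F_k\asymp2^{-k}\asymp s_k^{-a}$ for all $k\le n$. Moves from $2^k\Z$ are longer than $s_k-1$ and all others are shorter than $s_k+1$, which gives the claim. \done

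We turn to multifractality. For $q>0$, define $z=z(q)$ by
\begin{equation}\label{z}
q=z+\log_2\big[p^{1-z}+(1-p)^{1-z}\big].
\end{equation}
The right side increases with $z$, and it is strictly convex if $\beta>0$. So $z(q)$ increases, with $z(0)=0$ and $z(2)=1$, and it is strictly concave if $\beta>0$. Put
$$S_q(\tau)=\begin{cases}L^q(\tau/\tau_*)^{z(q)},&\tau\le\tau_*,\\ L^q(\tau/\tau_*)^{q/2},&\tau\ge\tau_*,\end{cases}\qquad
D_q=\begin{cases}0,&q<\alpha,\\ n,&q=\alpha,\\ s_n^{q-\alpha},&q>\alpha.\end{cases}$$

\head{Theorem 2.} \textit{Let $T>1/\ln2$ and $q>0$. For all $n>m\ge0$ and all $\tau\ge\tau_0$,}
$$\av{|r_\tau|^q}\asymp S_q(\tau)+D_q\,\tau/W .$$

For the original model this reads $\av{|r_\tau|^q}\asymp\tau^{q/2}+D_q\tau$ at every lag. Orders $q<\alpha$ scale as for ordinary diffusion. Orders $q>\alpha$ have exponent 1 up to the lag $s_n^{2(q-\alpha)/(q-2)}$, and exponent $q/2$ beyond it. This agrees qualitatively with the plateau at intermediate times and the linear growth at long times in \cite{schulze}. The plateau concerns only moments that diverge as $n\to\infty$.

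With switches, the moments that stay finite are themselves multifractal:
$$\av{|r_\tau|^q}\asymp L^q(\tau/\tau_*)^{z(q)}\qquad\text{for }0<q<\alpha,\quad\tau_0\le\tau\le\tau_* .$$
The constants do not depend on $m$ or $n$, while $\tau_*/\tau_0=(2/p)^m$. So the scaling range can be made arbitrarily long. For $T=2/\ln2$ and $n$ large, the cubic law (\ref{tail}) holds at all these lags as well. The curvature is
$$-z''(2)=\frac{\beta^2}{4\ln2\,\big(2+\log_2\cosh(\beta/2)\big)^3},$$
which does not involve $T$. At $\beta=0.9$ it is about $0.03$, the order of magnitude found in markets \cite{muzy}.

\pf{Proof of Theorem 2.} The case $q=2$ is $\av{r_\tau^2}=\tau\sigma^2$. We first record three estimates, the first two for $\tau\ge\tau_0$:
\begin{equation}\label{three}
S_q\ge1;\qquad S_q\ge\tau/W\quad(q>2);\qquad\av{|r_1|^q}\asymp(1+D_q)/W\quad(q>2).
\end{equation}
The first two need only be checked at $\tau=\tau_0$, by monotonicity. There they read $2^{q-z}p^z\ge1$ and $2^{q-z}\ge2p^{1-z}$, which follow from (\ref{z}) and $p\ge\frac12$. The third follows from (\ref{dens}), (\ref{Rk}) and $\av{|r_1|^q}\ge\sigma^2$.

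For blocks with $|I|\le L$, put
$$\pi(I)=\frac{w(I)}{2^nW},\qquad Q(I)=\pi(I)\Big(\frac{|I|}L\Big)^q\Big(\frac{\Theta(I)}{\tau_*}\Big)^{-z}.$$
The halves of $I$ receive the fractions $2^{z-q}p^{1-z}$ and $2^{z-q}(1-p)^{1-z}$ of $Q(I)$. By (\ref{z}) these add up to 1. So $Q$ is a periodic weight on $\Z$, with mass 1 per period and equal mass on all blocks of length $L$. Lemma 2 applies to it with some $\theta'>0$ that depends only on $\beta$ and $q$. For $\tau\le\tau_*$ we have
\begin{equation}\label{tilt}
\pi(I)\,|I|^q=S_q(\tau)\,Q(I)\,(\Theta(I)/\tau)^z .
\end{equation}

\emph{Upper bound.} Let $\Phi_M(\ell)$ be the average of $\min\{1,(\tau/\Theta(I))^M\}$ over the blocks of length $\ell$, weighted by $w(I)$. For $M>\max(z,q/2)$ we claim that
\begin{equation}\label{Phi}
\sum_\ell\ell^q\,\Phi_M(\ell)\le CS_q(\tau).
\end{equation}
Let $\tau\le\tau_*$. By (\ref{tilt}), the terms with $\ell\le L$ add up to
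$$S_q(\tau)\sum_IQ(I)\min\big\{(\Theta(I)/\tau)^z,\ (\tau/\Theta(I))^{M-z}\big\},$$
where $I$ runs over the blocks of length at most $L$ in one period. Since $\Theta$ at least doubles from a block to its parent, the minima have a bounded sum over the blocks containing any given site. So this part is at most $CS_q$. For $\ell>L$ we have $\Theta=W\ell^2$, and these terms add at most $CL^q(\tau/\tau_*)^M\le CS_q$.

For $\tau\ge\tau_*$, split the sum at $\ell=(\tau/W)^{1/2}\ge L$. Both parts are bounded by geometric series of size $C(\tau/W)^{q/2}=CS_q$. This proves (\ref{Phi}).

Let $q>2$. Lemma 3 and $\mu\le Cw/W$ give
$$P(|r_\tau|\ge4M\ell)\le C\Phi_M(\ell)+\tau P(|r_1|\ge c\ell).$$
Multiplying by $\ell^q$ and summing yields $\av{|r_\tau|^q}\le C(1+S_q+\tau\av{|r_1|^q})$. By (\ref{three}) this is the required bound.

Let $q<2$. For $x\le y$ the bracket in (\ref{sum}) equals $2E_x(X_\tau-y)_+$, and symmetrically for $x\ge y$. Taking for $y$ the two ends of a block $I$ of length $\ell$, we get
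$$\sum_{x\in I}\mu(x)P_x(|r_\tau|\ge2\ell)\le\tau\sigma^2/\ell=\sigma^2w(I)\,\tau/\Theta(I).$$
The left side is also at most $\mu(I)\le\sigma^2w(I)$. Hence $P(|r_\tau|\ge2\ell)\le C\Phi_1(\ell)$. Since $z<1$, (\ref{Phi}) applies with $M=1$ and gives $\av{|r_\tau|^q}\le CS_q$.

\emph{Lower bound.} Burkholder's inequality \cite{burk} states that $\av{|\sum\xi_t|^q}\ge c_q\av{(\sum\xi_t^2)^{q/2}}$ for martingale differences $\xi_t$ and $q>1$. For $q>2$ it gives $\av{|r_\tau|^q}\ge c\tau\av{|r_1|^q}\ge cD_q\tau/W$.

It remains to show $\av{|r_\tau|^q}\ge cS_q$. For $\tau\ge\tau_*$ and $q>2$, this follows from the second moment by Jensen's inequality. For $\tau\ge\tau_*$ and $q<2$, apply H\"older's inequality to the orders $q<2<q'$, with $q'<\alpha$, and use the upper bound at order $q'$.

Now let $H\tau_0\le\tau<\tau_*$. We shall fix first a large power of two $A$, and then a large integer $H$. Partition $\Z$ into the maximal blocks $J$ with $\Theta(J)\le\tau$. Their parents have $\Theta>\tau$, so
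$$\Theta(J)\asymp\tau,\qquad\sqrt H/2\le|J|<L .$$
We take $H$ so large that $|J|\ge d_K$.

Call $J$ \emph{clear} if no $|J|$-tall tooth covers a site of $J$ or lies within $(4A+1)|J|$ of $J$. If $J$ is not clear, all of it lies within $C_Ad_k$ of a tooth of some level $k$ with $d_k>c_0\sqrt H/2$. By Lemma 2, such blocks have $Q$-mass at most $\sum8(C_Ad_k2^{-k})^{\theta'}$ per period, summed over these $k$. For large $H$ this is at most $\frac12$.

Let $J$ be clear and $\ell=|J|$. Then $J\cap G=J\cap G_\ell$, so (\ref{half}) and (\ref{mulow}) give $\mu(J^+)\ge c\,w(J)/W$. We show next that
\begin{equation}\label{local}
E_x|r_\tau|^q\ge c\,\ell^q\qquad\text{for all }x\in J^+ .
\end{equation}
Let $\zeta$ be the first time with $|X_t-x|\ge4A\ell$. Put $Y_t=X_{\min(t,\zeta)}$ and $\Delta=E_x|Y_\tau-x|$. Since $J$ is clear, no $\ell$-long move occurs up to time $\zeta$, and $|Y_t-x|\le5A\ell$.

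Take $y$ with $|y-x|<\ell$. Each trade of $Y$ at $y$ raises the mean of $|Y_t-y|$ by $2/w(y)$, no trade lowers it, and the total rise is at most $\Delta$. So the expected number of times $t<\tau$ with $|Y_t-x|<\ell$ is at most $Cw(J)\Delta\le C\tau\Delta/\ell$. By Markov's inequality and $E_x|Y_t-x|\le\Delta$, the same number is at least $\tau(1-\Delta/\ell)$. Hence $\Delta\ge c_1\ell$, with $c_1$ independent of $A$ and $H$.

The block of length $A\ell$ containing $x$ is an ancestor of $J$ or is adjacent to one. As $\Theta$ grows by a factor of at least $2^{1+\theta}$ per generation, this block has $\Theta\ge cA^{1+\theta}\tau$. Lemma 3 at scale $A\ell$ gives $P_x(\zeta\le\tau)\le CA^{-1-\theta}$, with $C$ independent of $A$ and $H$. So the event $\zeta\le\tau$ contributes at most $5CA^{-\theta}\ell$ to $\Delta$. We fix $A$ to make this at most $c_1\ell/2$.

On the complementary event, $r_\tau=Y_\tau-x$ and $|r_\tau|<4A\ell$. It follows that $P_x(|r_\tau|\ge c_1\ell/4)\ge c_1/(16A)$, which proves (\ref{local}).

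Each site lies in at most three of the sets $J^+$. Summing over the clear blocks of one period and using (\ref{tilt}), we obtain
$$\av{|r_\tau|^q}\ge c\sum_{J\ \rm clear}\pi(J)|J|^q\ge c\,S_q(\tau)\sum_{J\ \rm clear}Q(J)\ge c\,S_q(\tau).$$
Finally, for $\tau_0\le\tau<H\tau_0$, stationarity gives $\av{|r_{H\tau}|^q}\le H^{q+1}\av{|r_\tau|^q}$. The bound at lag $H\tau$ has been proved, and $S_q$ is increasing. \done

Our theorems leave open the single temperature $T=1/\ln2$, and below it they describe only individual moves. They concern the stationary state, which a finite simulation started on the highest barrier need not have reached.

\end{document}
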